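\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\Eq#1{Eq.~(\ref{#1})}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\nc{N_{\rm c}}
\def\mD{m_{\rm D}}
\def\OO{{\cal O}}

\title{Infrared Spectrum of the UV Cascade\\ in Classical Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the late-time occupancy of the isotropic Yang-Mills cascade
between the screening mass $m$ and the hard scale $\Lambda$, using
leading-order kinetic theory with both elastic and number-changing
processes. This range has been expected to be thermal, $f=T_*/p$. We find
$f=u\,T_*/p$, where $u$ obeys a closed-form relation to
$\ln(p/m)/\ln(\Lambda/m)$, exceeds $2.65$ throughout, and grows towards the
infrared as $[\ln(p/m)]^{-1/2}$. Between $21\%$ and $25\%$ of the particles
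shed by the cascade cross the whole range without being absorbed. These
results hold at leading order in $1/\ln(\Lambda/m)$, under scaling and
regularity assumptions which we state. We also prove that the hard scaling
function, which supplies the boundary condition, exists and is unique.
\end{abstract}

\section{Introduction}

A homogeneous, isotropic system of classical Yang-Mills fields moves its
energy to ever higher momenta. Up to logarithms, the typical momentum grows
as $\Lambda\propto t^{1/7}$ and the typical occupancy falls as $t^{-4/7}$
\cite{KM1,BGLMV}. Since the energy is fixed, the system has to shed particles.
Elastic scattering sends the surplus towards the infrared, and inelastic
processes absorb it on the way. Does the absorption keep up, and what
spectrum does the competition leave behind?

Kurkela and Moore \cite{KM2} established the scaling on the lattice and found
$f\propto p^{-4/3}$ below the hard scale, with no further condensate (see also
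Refs.~\cite{BSS,Schlichting}). Abraao York, Kurkela, Lu and Moore \cite{York}
then solved the Boltzmann equation numerically. They concluded that the
exponent $4/3$ is a transient and that eventually $f\propto1/p$. The expected
coefficient is the effective temperature $T_*$ of the hard modes \cite{KM1}.
Blaizot, Liao and Mehtar-Tani \cite{BLM} studied the competition analytically,
with a constant Coulomb logarithm and an adjustable inelastic strength. They
found that radiation enforces $f=T_*/p$ at small momentum. Lattice
simulations, however, show an infrared excess over the hard-loop expectation
\cite{BKLP}.

More is known about the hard modes. Heller, Mazeliauskas and Preis \cite{HMP}
found the logarithmic correction to the scaling exponents. De Lescluze and
Heller \cite{DH} computed the scaling function and its relaxation modes
numerically for purely elastic small-angle scattering, again with a constant
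logarithm.

We will solve for the spectrum in the whole range $m\ll p\ll\Lambda$. The main
observation is that the Coulomb logarithm of a soft gluon is $\ln(p/m)$, which
varies by its full size over this range. This variation affects the spectrum
at the same order as absorption does. The late-time result is
\be
\label{main}
f(p)=u\,\frac{T_*}{p}\,,\qquad
\frac{\ln(p/m)}{\ln(\Lambda/m)}=\frac{\Phi(u_0)}{\Phi(u)}\,,\qquad
\Phi(u)\equiv(u-c)^2\left(\frac{u-c}{u-1}\right)^{\frac1{c-1}},
\ee
where
\be
\label{constants}
c=2-\ln2\,,\qquad
2.657\ldots=\frac{3465\,\pi}{4096}<u_0<2\sqrt2=2.828\ldots
\ee
The number $u_0$ is fixed by an ordinary differential equation with no
parameters. Thus no part of the range becomes thermal at $T_*$, and the
departure increases towards the infrared.

We first reduce the Boltzmann equation to a balance between particle flux and
absorption, keeping track of the errors. We then solve it at hard and at soft
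momenta, and finally ask where the surplus particles are destroyed. The
collision kernels are computed in Appendix~\ref{appA}, and the properties of
the hard scaling function are proved in Appendix~\ref{appB}.

\section{Kinetic theory of the cascade}

We use the leading-order kinetic theory of Arnold, Moore and Yaffe \cite{AMY}
in the classical limit, as in Ref.~\cite{York}. A factor $g^2\nc$ is absorbed
into $f$, after which the coupling and the number of colors drop out.

\subsection{Scales and assumptions}
\label{scales}

The conserved scale $Q$, the asymptotic mass $m$ and the effective temperature
$T\equiv T_*$ are
\be
Q^4=\int p^3f\,dp\,,\qquad
m^2=\frac{\mD^2}{2}=\frac1{\pi^2}\int pf\,dp\,,\qquad
T=\frac{\int p^2f^2\,dp}{2\int pf\,dp}\,.
\ee
We measure the occupancy against the thermal one, $u(p)\equiv pf(p)/T$. The
definition of $T$ then says
\be
\label{sumrule}
\int u^2\,dp=2\int u\,dp\,.
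\ee
If $\Lambda$ is the hard scale, then $T\sim Q^4/\Lambda^3$ and
$m^2\sim T\Lambda$. So $\Lambda/m\sim\Lambda^2/Q^2$ grows without bound. We
write
\be
L=\ln\frac\Lambda m\,,\qquad \ell=\ln\frac pm\,,\qquad
x=\frac p\Lambda\,,\qquad \xi=\frac\ell L\,,\qquad
D=\frac{T^2}{8\pi^3}\int u^2dp=\frac{Tm^2}{4\pi}\,.
\ee
Late times mean $L\to\infty$. A momentum is \emph{hard} if $x$ is held fixed
in this limit, and \emph{soft} if $\xi\in(0,1)$ is held fixed.

We consider solutions with three properties.
\begin{itemize}
\item[(i)] \emph{Scaling.} At fixed $x$, $u$ tends to a positive function
$U(x)$, and $\partial u/\partial\ln\Lambda\to0$. This is the self-similarity
observed in Refs.~\cite{KM2,York}.
\item[(ii)] \emph{Smoothness.} For each $\xi_0>0$, the function $u$, its first
two derivatives in $\ln p$, and its derivative in $\ln\Lambda$ stay bounded
for $\xi\geq\xi_0$. They fall faster than any power at $x\gg1$, uniformly in
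time.
\item[(iii)] \emph{No macroscopic pile-up.} Down to $p\sim m$, $u$ is bounded
by a power of $L$. So is the particle number at $p\lesssim m$, in units of its
thermal value $m^2T$.
\end{itemize}
Property (iii) ensures that the modes which kinetic theory does not describe
affect soft and hard momenta only through powers of $m/p$. We drop such terms.
The conventional picture, a scaling solution with a thermal infrared tail, has
all three properties. We do not assume that $u$ varies slowly with $\ell$;
this will be derived.

\subsection{Elastic scattering}

For an isotropic distribution the angular integrals in the
$2\leftrightarrow2$ collision term give (see Appendix~\ref{appA})
\begin{align}
\label{C22}
p^2\partial_tf_p\big|_{2\leftrightarrow2}
=\frac1{8\pi^3}\int dp'dk&
\left[w\,\frac{pp'kk'}{|\omega|^3}+\rho\min(p,p',k,k')\right]\nonumber\\
&\times f_pf_kf_{p'}f_{k'}
\left(f_p^{-1}+f_k^{-1}-f_{p'}^{-1}-f_{k'}^{-1}\right),
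\end{align}
where $\omega=p'-p=k-k'$ and $\frac{11}8\leq\rho\leq\frac32$. The bounded
function $w(|\omega|/m)$ describes screening. The only other fact we need
about it is
\be
\label{wlog}
\int_0^\Omega\frac{d\omega}{\omega}\,w=\ln\frac\Omega m+\OO(1)
\qquad\mbox{for }\Omega\gg m\,.
\ee

In the first term of \Eq{C22} the $k$ integral factorizes. Using
\Eq{sumrule}, this term is $DT\int dp'\,K(p,p')$, with
\be
K(p,p')=\frac{w}{|\omega|^3}
\Big[A(|\omega|)\,(p\,u_{p'}-p'u_p)+B(|\omega|)\,\omega\,u_pu_{p'}\Big]\,,
\ee
\be
A(\omega)=\frac{\int u_ku_{k+\omega}\,dk}{\int u^2\,dk}\,,\qquad
B(\omega)=1-\frac{\int_0^\omega(\omega-k)\,u_k\,dk}{\omega\int u^2\,dk}\,.
\ee
Both $A$ and $B$ are bounded, and both are $1+\OO(\omega/\Lambda)$.%
\footnote{For $A$, use
$2(1-A)\int u^2=\int_0^\omega u^2+\int(u_{k+\omega}-u_k)^2$ together with
$u_{k+\omega}-u_k=\OO(\min(1,\omega/k))$.}
Since $K$ is antisymmetric, the term equals $DT\,\partial_pJ$, where
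\be
J(p)=\int_0^pda\int_p^\infty db\;K(a,b)
\ee
is the particle flux through $p$ towards the infrared.

Split this integral at $\omega=b-a=p/2$. For $\omega<p/2$ the range of $a$ has
length $\omega$, and the square bracket in $K$ is
\be
\omega\left[\,p\,\partial_pu+u^2-u+\OO(\omega/p)\right].
\ee
For $\omega>p/2$ we have $\omega>b/3$, so $K=\OO(b^{-2})$ and the contribution
to $J$ is $\OO(1)$. With \Eq{wlog} we obtain, for $p\lesssim\Lambda$,
\be
\label{flux}
J=\ell\left(\partial_\ell u+u^2-u\right)+\OO(1)\,.
\ee
The bracket is the usual Fokker-Planck current \cite{Mueller,BLMc,BWY}. Its
coefficient is $\ell$ rather than $L$, because only energy transfers below $p$
act as diffusion on a gluon of momentum $p$.

The second term of \Eq{C22} is bounded by a constant times
\be
T^3\int^{\Lambda}\!dk\int_0^{p+k}\!dp'\;\frac{\min(p,p',k,k')}{pk}
\left(\frac1{p'}+\frac1{k'}\right)=\OO\big(T^3[1+\ln^2x]\big)\,.
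\ee
In units of $DT/p\sim T^3/x$, this is $\OO(1)$ at hard momenta and
$\OO(x\ln^2x)$ for $x\ll1$.

\subsection{Splitting and merging}

The $1\leftrightarrow2$ term is
\be
\label{C12}
p^2\partial_tf_p\big|_{1\leftrightarrow2}
=\int_0^\infty dk\,S(p,k)-\int_0^{p/2}dk\,S(k,p-k)\,,
\ee
where $S(a,b)=\Gamma(a,b)\,[f_{a+b}(f_a+f_b)-f_af_b]$ is symmetric. The
splitting kernel has the form
\be
\label{Gamma}
\Gamma(a,b)=T\,\frac{(a+b)^3}{ab}\;
{\cal F}\!\left(\frac a{a+b},\frac{T(a+b)}{m^2}\right)
\ee
with $\cal F$ bounded. It contains no large logarithm, since
$T\Lambda/m^2\sim1$. For $a\leq b$ it is convenient to write
\be
\label{Sab}
S(a,b)=\frac{T^3{\cal F}}{a}\,\frac{(a+b)^2}{b^2}
\left[u_{a+b}u_b-u_au_b+u_a\,b\,\frac{u_{a+b}-u_b}{a}\right],
\ee
in which the bracket is bounded.

A gluon of momentum $a\ll b$ takes a time $a/m^2$ to form, and the time
between soft scatterings is $1/T$. The ratio is $Ta/m^2\sim a/\Lambda$.
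Therefore \emph{all} soft gluons are emitted and absorbed in the
single-scattering (Bethe-Heitler) regime. There
(see Appendix~\ref{appA})
\be
\label{BH}
{\cal F}\to\frac{c}{8\pi^3}\,,\qquad c=2-\ln2=1.3068\ldots\,,
\ee
with corrections of order $a/b$ and $a/\Lambda$.

Now evaluate \Eq{C12}. For $k<p/2$ the two integrands are each $\OO(T^3/k)$,
but their difference $S(k,p)-S(k,p-k)$ is $\OO(T^3/p)$. So the region $k<p$
contributes $\OO(T^3)$. For $k>p$ we expand \Eq{Sab} in $p/k$, which costs an
error $\OO(T^3\ln x)$ after integration. What remains is
\be
\frac{cT^3}{8\pi^3p}\int dk\left[u_k^2-u_pu_k+u_p\,k\,\partial_ku_k\right]
=\frac{DT}{p}\;c\,(1-u_p)\,,
\ee
where we integrated by parts and used \Eq{sumrule}. This is the relaxation
term of Ref.~\cite{BLM}, with its coefficient fixed.

Adding the elastic and inelastic terms, the Boltzmann equation becomes
\be
\label{balance}
\frac{p^3}{DT}\,\partial_tf=\partial_\ell J+
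\begin{cases}
\OO(1)\,,&x\sim1\,,\\[2pt]
-c\,(u-1)+\OO(x\ln^2x)\,,&x\ll1\,.
\end{cases}
\ee
The flux $J$ is of order $L$, and absorption removes an amount of order one
from it per unit of $\ell$. Absorption is therefore negligible over any fixed
number of decades. It has an effect of order one over the whole soft range,
whose length is $L$.

\section{The scaling solution}

\subsection{Hard momenta}

Insert $u\to U(x)$ in \Eq{balance}. Energy conservation makes $T\Lambda^3$
asymptotically constant, so the left side is
$-(\Lambda\partial_t\Lambda/D)\,x^2(3U+xU')$. On the right,
$J/L\to xU'+U^2-U$. Neither expression can vanish identically for a positive
$U$ of finite energy. Hence $\Lambda\partial_t\Lambda/(DL)$ tends to a
positive constant, which we set to one by the normalization of $\Lambda$. Then
\be
\label{ode}
U''+\left(x+\frac{2U}{x}\right)U'+3U=0\,.
\ee
This is equivalent to the equation solved numerically in Ref.~\cite{DH}. In
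Appendix~\ref{appB} we prove the following.

\medskip\noindent
{\bf Theorem.} {\it \Eq{ode} has exactly one bounded positive solution on
$(0,\infty)$ with $\int x^2U\,dx<\infty$. It is decreasing, $xU'\to0$ at the
origin, and $\ln U\sim-x^2/2$ at infinity. Its value $u_0=U(0)$ obeys the
bounds in \Eq{constants}, and}
\be
\label{identities}
\int U^2dx=2\int U\,dx\,,\qquad u_0(u_0-1)=\int xU\,dx\,.
\ee

The inequality that matters most has a short explanation. Since $U$ is
decreasing, $2\int U=\int U^2<u_0\int U$, and so
\be
\label{above}
u_0>2>c\,.
\ee

The time dependence follows from the moments $M_n=\int x^nU\,dx$. We have
$Q^4=T\Lambda^3M_2$ and $\pi^2m^2=T\Lambda M_0$, and
$\Lambda\partial_t\Lambda=DL$ integrates to
\be
\label{Lambda}
\Lambda^7\simeq\frac{M_0}{2\pi^3M_2^2}\;Q^8\,t\,\ln(Qt)\,,\qquad
L\simeq\frac27\ln(Qt)\,.
\ee
The logarithm is the one found in Ref.~\cite{HMP}. Our limit is taken at fixed
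$x$, so the Gaussian decay of $U$ does not conflict with the exponential far
tail which merging produces at any fixed time \cite{York}.

\subsection{Soft momenta}

For $x\ll1$ the left side of \Eq{balance} is $\OO(Lx^2)$. Integrate the
equation in $\ell$, from a soft momentum up to a small fixed $x_1$, and divide
by $L$. The errors are $\OO(x_1^2)+\OO(1/L)$. At the upper end $J/L$ tends to
$x_1U'+U^2-U$. Taking $L\to\infty$ and then $x_1\to0$ gives
\be
\label{phi}
\frac JL=\phi(\xi)+o(1)\,,\qquad
\phi(\xi)\equiv u_0(u_0-1)-c\int_\xi^1(u-1)\,d\xi'\,.
\ee
By property (ii), $\phi$ has bounded slope on each interval $[\xi_0,1]$. Any
sequence of times therefore has a subsequence on which $\phi$ converges
uniformly. We use the same letter for the limit.

On an interval where $\phi>0$, let $u_+>1$ and $u_-<0$ be the two roots of
$u^2-u=\phi/\xi$. They vary slowly, $\partial_\ell u_\pm=\OO(1/L)$. Comparing
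\Eq{flux} with \Eq{phi}, we find
\be
\label{riccati}
\partial_\ell(u-u_+)=-(u-u_-)(u-u_+)+o(1)\,.
\ee
Occupancies are positive, so $u-u_-\geq|u_-|$. Hence $u-u_+$ decays
exponentially with increasing $\ell$, down to $o(1)$. An interval
$\Delta\ell=\sqrt L$ is enough for this, and its length in $\xi$ goes to zero.
Thus $u\to u_+$. This step also shows why no boundary condition is needed at
the screening scale: whatever value $u$ takes there is forgotten at higher
momenta.

We now have $\phi=\xi u(u-1)$, and \Eq{phi} becomes
\be
\label{running}
\frac{d}{d\xi}\big[\xi\,u(u-1)\big]=c\,(u-1)
\qquad\mbox{or}\qquad
\xi\frac{du}{d\xi}=-\frac{(u-1)(u-c)}{2u-1}\,,
\ee
with $u=u_0$ at $\xi=1$. The function $\Phi$ of \Eq{main} satisfies
\be
\frac{d\ln\Phi}{du}=\frac{2u-1}{(u-1)(u-c)}\,,
\ee
and it increases from $0$ to $\infty$ on $u>c$. Since $u_0>c$, the solution is
\be
\label{solution}
\xi\,\Phi(u)=\Phi(u_0)\,.
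\ee
Along it, $\phi=\Phi(u_0)\,u(u-1)/\Phi(u)>\Phi(u_0)$. So $\phi$, which is
continuous and positive at $\xi=1$, cannot reach zero, and \Eq{solution} holds
for all $0<\xi<1$. The limit is the same for every subsequence. This
establishes \Eq{main}.

\Eq{running} has a direct interpretation. As a particle moves to lower
momentum its Coulomb logarithm shrinks and it drifts more slowly, so a given
flux requires a larger occupancy. Absorption works in the opposite direction,
and the two effects cancel at $u=c$. If the hard modes supplied $1<u_0<c$,
absorption would win, and the spectrum would approach the thermal one as
$u-1\propto\xi^{\,c-1}$. By \Eq{above}, the cascade lies on the other side of
this threshold.

At small $\xi$ we have $\Phi\simeq u^2$, and the spectrum becomes
\be
\label{deepIR}
f(p)\simeq\frac{T_*}{p}\,
\sqrt{\Phi(u_0)\,\frac{\ln(\Lambda/m)}{\ln(p/m)}}\;,\qquad
0.93<\Phi(u_0)<1.28\,.
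\ee
The local exponent of the spectrum in \Eq{main} is
\be
\label{kappa}
-\frac{d\ln f}{d\ln p}
=1+\frac{(u-1)(u-c)}{u\,(2u-1)}\;\frac1{\ln(p/m)}\,.
\ee
The coefficient of $1/\ln(p/m)$ rises from about $0.2$ at the upper end of the
soft range to $1/2$ at the lower end.

\subsection{Comparison with earlier results}

\Eq{kappa} confirms the conclusion of Ref.~\cite{York} that no $p^{-4/3}$
window survives at late times. The argument there was that the total
absorption rate, which is proportional to $\int(u-1)\,d\ell$, must remain
finite. This might seem to force $u\to1$. But in the same units the rate at
which the cascade sheds particles is itself proportional to $L$. The argument
therefore excludes steeper powers, while allowing $u-1$ to be of order one
over the whole range.

To compare with Ref.~\cite{BLM}, freeze the logarithm in \Eq{flux} at $L$.
Then $(2u-1)\,du/d\xi=c(u-1)$, so that
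\be
2(u_0-u)+\ln\frac{u_0-1}{u-1}=c\,(1-\xi)\,.
\ee
This does give $u\to1$ as $p\to0$. However, $u$ still exceeds $2$ at $\xi=0$.
At late times in the cascade, the thermal region of that approximation lies
far below the screening scale. Restoring the momentum dependence of the
logarithm also reverses the sign of the slope.

The published numerical solution gives a rough check. In scaled variables it
is fitted by \cite{York,KL}
\be
\tilde p\tilde f=0.22\,e^{-13.3\tilde p}+2.0\,e^{-0.92\tilde p^2}\,.
\ee
This function has $\int\tilde p\tilde f=1.86$ and
$\int\tilde p^2\tilde f^2=2.68$, so $\tilde T_*=0.72$. The height of the
Gaussian corresponds to $u=2.8$, and the other term raises $u$ further in the
infrared. Both features agree with \Eq{main}. The sign also agrees with the
lattice excess of Ref.~\cite{BKLP}, and \Eq{kappa} shows that fitted exponents
should exceed one for a very long time. These simulations have $L$ of only
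about 3, so we do not claim to derive the fitted value $4/3$.

\section{Where do the particles go?}

The particle number per spin and color state is $n=T\Lambda^2M_1/2\pi^2$.
Using $T\propto\Lambda^{-3}$ and \Eq{identities},
\be
-\frac{dn}{dt}=\frac{DTL}{2\pi^2}\,u_0(u_0-1)=\frac{DTL}{2\pi^2}\,\phi(1)\,.
\ee
This is the flux entering the soft range. At leading order, then, none of the
net particle loss occurs at hard momenta. The fraction of the flux which
survives down to $\xi$ is $\phi(\xi)/\phi(1)$. Since $\phi\to\Phi(u_0)$ as
$\xi\to0$, the fraction which crosses the whole range is
\be
\eta=\left(1-\frac c{u_0}\right)
\left(\frac{u_0-c}{u_0-1}\right)^{\frac c{c-1}}.
\ee
This increases with $u_0$, and \Eq{constants} gives
\be
\label{eta}
0.21<\eta<0.25\,.
\ee
About three quarters of the surplus is absorbed at soft momenta. The rest
reaches the screening scale, in the sense that $\ln(p/m)\ll L$.

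What happens there lies outside the kinetic theory, and we can only estimate
it. Plasmons are absorbed at a rate of order $T$ \cite{KM1}, and
Ref.~\cite{KM2} found that they decay quickly compared to the age of the
system. Balancing this rate against the incoming flux gives a population
$\sim\eta DL\sim L\,m^2T$. This exceeds the thermal population of these modes
by one power of $L$, which is consistent with property (iii). Up to logarithms
it is a fraction $(Qt)^{-4/7}$ of all particles. So we expect a growing
relative excess of plasmons, but no condensate holding a finite share of the
particle number, as was suggested in Ref.~\cite{BGLMV}. The excess may be
related to the bump seen near $\mD$ in Ref.~\cite{York}.

\section{Discussion}

Soft gluons in the Yang-Mills cascade interact many times within the age of
the system, yet they do not equilibrate with the hard modes. They carry a
particle flux enhanced by the Coulomb logarithm, and Bethe-Heitler absorption
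has no such enhancement. The outcome is decided by two pure numbers. The hard
modes deliver $pf/T_*=u_0>2.65$, while absorption can thermalize the spectrum
only if this ratio is below $2-\ln2$. The resulting spectrum is \Eq{main},
which replaces both $p^{-4/3}$ and $T_*/p$ as the late-time infrared behavior.
It has no free parameters and does not depend on $\nc$.

The statements about \Eq{ode} are proved. \Eq{main} and \Eq{eta} are derived
within leading-order kinetic theory, for solutions with the properties listed
in Section~\ref{scales}. We have not proved that every initial condition
develops these properties. The expansion parameter is
$1/L\simeq7/(2\ln Qt)$, so the limit is approached slowly.

A numerical solution of the Boltzmann equation on a logarithmic momentum grid,
with $m/\Lambda$ set very small by hand, could test the result directly. The
product $\ln(p/m)\,\Phi(pf/T_*)$ should become independent of $p$ across the
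soft range. It would also be useful to follow the surviving flux through the
screening scale, with the full plasmon dispersion relations.

\appendix

\section{Collision kernels}
\label{appA}

\subsection{Elastic kernel}

We use the standard parametrization by the momentum transfer $q$, the energy
transfer $\omega$ and an azimuth $\varphi$ \cite{AMY2}. With $P=p+p'$ and
$R=k+k'$, the square bracket in \Eq{C22} stands for
\be
\frac1{32}\int_{|\omega|}^{\min(P,R)}dq\int\frac{d\varphi}{2\pi}
\left[18+2\,\frac{(\hat t-\hat u)^2}{\hat s^2}
+4\,\frac{(\hat s-\hat u)^2}{\hat t^2}\right].
\ee
This is the matrix element of Refs.~\cite{AMY,York}, with the $\hat u$ channel
mapped onto the $\hat t$ channel by $p'\leftrightarrow k'$. The range of $q$
has length $2\min(p,p',k,k')$, and the first two terms add up to a number
between 18 and 20. For the third term,
\be
\frac{\hat s-\hat u}{-\hat t}
=\frac{PR-\cos\varphi\sqrt{(P^2-q^2)(R^2-q^2)}}{q^2}\,.
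\ee
Squaring and averaging over $\varphi$, we need
\be
\int_{|\omega|}^{\min(P,R)}\!dq\;\frac{3P^2R^2-q^2(P^2+R^2)+q^4}{2q^4}
=\frac{8pp'kk'}{|\omega|^3}+2\min(p,p',k,k')\,.
\ee
This gives \Eq{C22} with $w=1$ and $44\leq32\rho\leq48$.

Screening matters for $q\sim m$. In an isotropic plasma the longitudinal and
transverse propagators $G_{\rm L,T}$ have their equilibrium hard-loop form
\cite{AMY}, and
\be
w=2|\omega|^3\int_{|\omega|}^\infty dq
\left[|G_{\rm L}|^2+\tfrac12\big(1-\omega^2/q^2\big)^2|G_{\rm T}|^2\right].
\ee
For $|\omega|\gg m$ this is 1 up to power corrections. For $|\omega|\ll m$,
Landau damping makes it $\OO(\omega^2/m^2)$. \Eq{wlog} follows.

\subsection{Soft splitting kernel}

The soft limit of the splitting rate is known from work on jets in an
equilibrium plasma \cite{GMT,Dai}. We rederive it because our conclusions
depend on its normalization. The kernel of Ref.~\cite{AMY} is
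\be
\Gamma(a,b)=\frac{a^4+b^4+(a+b)^4}{16\pi\,a^3b^3(a+b)^3}
\int\frac{d^2h}{(2\pi)^2}\;2{\bm h}\cdot{\rm Re}\,{\bm F}({\bm h})\,,
\ee
where
\begin{gather}
2{\bm h}=i\,\delta E\,{\bm F}({\bm h})
+\frac12\sum_{r=a,\,b,\,a+b}\int\frac{d^2q}{(2\pi)^2}\,C(q)
\big[{\bm F}({\bm h})-{\bm F}({\bm h}+r{\bm q})\big]\,,\\
\delta E=\frac{h^2+m^2(a^2+ab+b^2)}{2ab(a+b)}\,,\qquad
C(q)=\frac{2Tm^2}{q^2(q^2+2m^2)}\,.
\end{gather}
The form of $C(q)$ is due to Ref.~\cite{AGZ}. Rescaling $\bm h$ by $m(a+b)$
gives \Eq{Gamma}. The function $\cal F$ is bounded because multiple scattering
only lowers the rate.

For $a\ll b$, put ${\bm h}=b{\bm\kappa}$ and
${\bm v}({\bm\kappa})={\bm\kappa}/(\kappa^2+m^2)$. At zeroth order in $C$,
${\bm F}=-4iab\,{\bm v}$ is imaginary. The first order gives
$\Gamma=T{\cal F}b^2/a$, with
\be
{\cal F}=\frac1{\pi T}\int\frac{d^2q}{(2\pi)^2}\,C(q)
\int\frac{d^2\kappa}{(2\pi)^2}
\big[{\bm v}({\bm\kappa})-{\bm v}({\bm\kappa}+{\bm q})\big]^2\,.
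\ee
With $q=2m\sinh(\theta/2)$, the $\kappa$ integral is
$(\theta\coth\theta-1)/2\pi$. Therefore
\be
8\pi^3{\cal F}=\int_0^\infty\!d\theta\;
\frac{\theta\cosh\theta-\sinh\theta}{\cosh\theta\,(\cosh\theta-1)}
=\Big[\ln\cosh\theta-\theta\coth\frac\theta2\Big]_0^\infty=2-\ln2\,,
\ee
which is \Eq{BH}.

\section{The hard scaling function}
\label{appB}

\subsection{Properties of any solution}

Let $U$ be a bounded positive solution of \Eq{ode} with finite energy. At a
critical point $U''=-3U<0$, so there is at most one. Hence $U$ has a limit
$u_0$ at the origin and decreases to zero at large $x$, where $xU'$ is
integrable. Define
\be
j=xU'-U+U^2+x^2U\,,\qquad\epsilon=x\,(j-U)\,.
\ee
\Eq{ode} gives $j'=-xU$ and $\epsilon'=U^2-2U$, so both functions have limits
at both ends. The limits at infinity vanish, because $j$ and $\epsilon/x$ are
integrable there. At the origin $xU'$ has a limit, which is zero because $U$
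is bounded. Integrating $j'$ and $\epsilon'$ now gives \Eq{identities}, and in
particular $u_0>1$.

With $W=\exp\big(x^2/2+\int_1^x2U\,dx/x\big)$, the equation reads
$(WU')'=-3WU$, and $WU'\to0$ at the origin. So $U'<0$ everywhere, and $u_0>2$
as in \Eq{above}. L'H\^opital's rule gives $U'/x\to-3u_0/(1+2u_0)$.

Let $z=x^2/2$, denote $d/dz$ by a dot, and put $y=-\dot U/U>0$. Then
\be
\label{yeq}
2z\ddot U+(1+2z+2U)\dot U+3U=0\,,\qquad
2z\dot y=3-(1+2U)y-2zy(1-y)\,.
\ee
We claim that $y\to1$. Since $j=U[x^2(1-y)-1+U]$ is positive, $y<1$ at large
$z$. For any small $\delta>0$ and large enough $z$, \Eq{yeq} gives
$\dot y<-\delta/4$ whenever $\delta\leq y\leq1-\delta$. So $y$ tends to 0 or
to 1. If $y\to0$, then $\epsilon\geq x^3U/2$ at large $x$. But
$\epsilon\leq2I$, where $I=\int_x^\infty U$. Then $-I'/I\leq4/x^3$, and $I$
could not tend to zero. Thus $y\to1$, and $\ln U\sim-x^2/2$.

\subsection{Existence and uniqueness}

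Solutions with $U(0)=\alpha>0$ and $y$ bounded near the origin satisfy
\be
y(z)=\frac12\int_0^1ds\,s^{\alpha-\frac12}
\Big[3-2(U-\alpha)y-2zy(1-y)\Big]_{z\to sz}\,,\qquad
U=\alpha\,e^{-\int_0^zy}\,.
\ee
This map is a contraction for small $|z|$. So for each $\alpha$ there is one
such solution, analytic at $z=0$ and continuous in $\alpha$, with
$y(0)=3/(1+2\alpha)$. It continues, with $y>0$, for as long as $U>0$.

We shoot in $\alpha$. Consider the disjoint regions
\be
{\rm I}:\ y>1,\ U<1\,;\qquad\qquad{\rm II}:\ y<\tfrac12,\ z>5\,.
\ee
A solution cannot leave either one, because $2z\dot y=2(1-U)$ at $y=1$ and
$2z\dot y=\frac12(5-z)-U$ at $y=\frac12$. The values of $\alpha$ which lead to
I and to II therefore form disjoint open sets. The first contains all
$\alpha<1$. The second contains all $\alpha>3e^3$: as long as $y\leq\frac12$
and $z\leq6$ we then have $U>3$, so $y$ cannot reach $\frac12$. Hence some
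$\alpha$ belongs to neither set. The corresponding $U$ never vanishes, since
otherwise $y\to\infty$ and the solution would enter I. It has $y\geq\frac12$
for $z>5$, and so it has finite energy.

Suppose there were two finite-energy solutions, with $U_1(0)>U_2(0)$. The
difference $d=y_1-y_2$ starts out negative and obeys
\be
2z\dot d=\big[2z(y_1+y_2-1)-1-2U_2\big]\,d-2y_1(U_1-U_2)\,.
\ee
While $d<0$ the ratio $U_1/U_2$ grows, so the last term is negative and $d$
cannot return to zero. At large $z$ the bracket is positive, so $\dot d<0$.
This contradicts $y_1,y_2\to1$.

\subsection{Bounds on $u_0$}

We establish three convexity properties in the variable $z$.

\emph{$U$ is convex.} Differentiating \Eq{yeq},
\be
2z\dddot U+(3+2z+2U)\ddot U=-(5+2\dot U)\dot U\,.
\ee
We have $-\frac32<\dot U<0$ at the origin, and this persists while
$\ddot U\geq0$. The right side is then positive. So $\ddot U(0)>0$, and
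$\ddot U$ cannot have a first zero.

\emph{$\ln U$ is concave.} With $R_1=(1+U)y-1$,
\be
2z\ddot y+\big[3+2U+2z(1-2y)\big]\dot y=2yR_1\,,\qquad
\dot R_1=(1+U)\dot y-Uy^2\,.
\ee
Since $R_1(0)>0$, we have $\dot y(0)>0$. At a first zero of $\dot y$ we would
have $R_1\leq0$, hence $y<1$, and also $\dot R_1<0$. Beyond this point the
first equation keeps $\dot y<0$ while $R_1<0$, and the second keeps $R_1$
decreasing while $\dot y<0$. So $y$ would decrease forever, contradicting
$y\to1$.

\emph{$U^{2/5}$ is convex.} This means that $\sigma\equiv\dot y/y^2$ is below
$\frac25$. We know that $\sigma>0$ and that $\int\sigma\,dz=1/y(0)-1$ is
finite. Divide the second of Eqs.~(\ref{yeq}) by $y^2$ and differentiate
twice:
\begin{align}
2z\dot\sigma+(6/y+1-2U-2z)\,\sigma&=2(1+U-1/y)\,,\\
2z\ddot\sigma+(6/y+3-2U-2z)\,\dot\sigma&=2(1+\sigma)R_2\,,\qquad
R_2=\frac{\sigma(2+3\sigma)}{1+\sigma}+\dot U\,.
\end{align}
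At the origin, $u_0>2$ gives
\be
\sigma(0)=\frac{2(2+u_0)}{3(3+2u_0)}<\frac8{21}\,,\qquad
R_2(0)<\frac87-\frac65<0\,,
\ee
so $\dot\sigma(0)<0$. At a first zero of $\dot\sigma$ we would have
$R_2\geq0$. Because $\ddot U>0$, $R_2$ increases whenever $\dot\sigma\geq0$.
As before, $\sigma$ would then increase forever, and it would not be
integrable. Hence $\sigma<\frac8{21}<\frac25$ everywhere.

We finish with a standard single-crossing comparison. Let
\be
H_1=u_0\,(1-\beta_1x^2)_+^{5/2}\,,\qquad H_2=u_0\,e^{-\beta_2x^2}\,,
\ee
with $\beta_i$ chosen so that $\int H_i\,dx=\int U\,dx$. By the last two
properties, each $U-H_i$ changes sign exactly once, at a point $x_i$. The
change is from negative to positive for $H_1$, and from positive to negative
for $H_2$. In
\be
\int(U^2-H_i^2)\,dx=\int(U-H_i)\,\big[U+H_i-2U(x_i)\big]\,dx
\ee
the bracket is positive below $x_i$ and negative above it. Therefore
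$\int H_2^2<\int U^2<\int H_1^2$. Now divide by $\int U$, and use
$\int_0^1(1-s^2)^5ds=\frac{256}{693}$ and
$\int_0^1(1-s^2)^{5/2}ds=\frac{5\pi}{32}$. This gives
\be
\frac{u_0}{\sqrt2}<2<\frac{8192}{3465\,\pi}\,u_0\,,
\ee
which are the bounds in \Eq{constants}.

\end{document}
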